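\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\def\R{{\mathbb R}}
\def\dd{{\rm d}}
\def\ee{{\rm e}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\allowdisplaybreaks
\numberwithin{equation}{section}
\begin{document}

\title[A short proof of Poisson stability for SDEs with L\'evy noise]
{A short proof of Poisson stability for stochastic differential equations with L\'evy noise}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In this paper, we give a short proof of the theorem of X.~Liu and Z.~Liu that the bounded solution
of a semilinear stochastic differential equation with infinite dimensional L\'evy noise has, in
distribution, the recurrence properties of the coefficients. The proof uses only second moments:
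we stop the solution on a finite time grid and apply once more the contraction estimate which gives
its existence. As a result, the assumptions on moments of order $p>2$ and the two additional
restrictions on the Lipschitz constant in the original theorem can be dropped.
\end{abstract}
\maketitle

\section{Introduction}
A motion is Poisson stable if it returns arbitrarily close to its initial state at arbitrarily remote
times. Periodic, almost periodic, almost automorphic and Birkhoff recurrent motions are all of this
kind. Shcherbakov \cite{Sch72,Sch75} showed that these classes can be handled together. To see that
a solution is as recurrent as its equation, it is enough to check that the translates of the solution
converge whenever the translates of the coefficients do.

For stochastic differential equations (SDEs), recurrence is understood in distribution. With Gaussian
noise, almost periodic solutions were obtained by Da Prato and Tudor \cite{DT} and by Kamenskii,
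Mellah and Raynaud de Fitte \cite{KMR}, and Shcherbakov's method was applied by Cheban and Liu
\cite{CL}. With L\'evy noise, see Wang and Liu \cite{WL} for almost periodicity and Liu and Sun
\cite{LS} for almost automorphy. Liu and Liu \cite{LL} then treated all the above types of recurrence
for the equation
\begin{align}\label{SDE}
\dd Y(t)={}&(AY(t)+f(t,Y(t)))\dd t+g(t,Y(t))\dd W(t)\\
&+\int_{|x|_U<1}F(t,Y(t-),x)\widetilde N(\dd t,\dd x)
+\int_{|x|_U\ge1}G(t,Y(t-),x)N(\dd t,\dd x),\nonumber
\end{align}
with an exponentially stable linear part and a small Lipschitz constant. Their main result
\cite[Theorem 4.6]{LL} says that \eqref{SDE} has a unique $\mathcal L^2$-bounded solution $\xi$, and
that convergence of translates, either on compact intervals or uniformly on $\R$, passes from the
coefficients to the law of $\xi$.

The difficulty is that the coefficients converge only on bounded subsets of the state space, while
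$\xi$ does not stay in a bounded set. In \cite{LL} this is overcome by the uniform integrability of
$|\xi(t)|^2$. To get it, the equation is solved a second time, in $\mathcal L^p$ with $p>2$, by means of
Kunita's inequality, and the constants are followed as $p\to2$. The two modes of convergence are then
treated separately, with Vitali's theorem and a Gronwall lemma on the line. This route needs $p$-th
moments of $F$ and $G$ and a smaller Lipschitz constant. Bounds in $\mathcal L^p$ and a Gronwall
lemma are also used in \cite{KMR}. The closest simplification we know of is due to Raynaud de Fitte
\cite{R}, who used the shift of the noise to reduce almost periodicity to a fixed point problem. That
result concerns Gaussian noise and almost periodic coefficients, whereas the theorem of \cite{LL}
allows jumps and assumes no compactness of the translates.

We prove the theorem of \cite{LL} without uniform integrability. By Chebyshev's inequality, with high
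probability $\xi$ lies in a large ball at all points of a finite time grid. Between two neighbouring
grid points, $\xi$ follows the semigroup up to an error which is small in mean square. So we stop at
the first grid point where $\xi$ is outside the ball, and reuse the contraction estimate of the
existence proof. This gives one inequality, \eqref{key} below, which covers both modes of convergence.
Apart from the basic properties of stochastic integrals, only Banach's fixed point theorem is needed,
and the hypotheses for existence turn out to suffice for the whole theorem.

The fixed point construction, and the plan of comparing the translated equation with the limit
equation, are taken from \cite{CL,LL}. The shift of the noise is used as in \cite{R}, and exponentially
weighted norms go back to Bielecki \cite{Bi}. Localization is a familiar way to prove convergence in
probability of numerical schemes; see Printems \cite{P} and, for localization at grid points, Bessaih
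and Millet \cite[Section 5]{BM}. Our contribution is to show that it can replace the
$\mathcal L^p$ theory in the recurrence problem.

Section 2 fixes the notation, and Section 3 contains the one estimate we need for linear equations.
The main result (Theorem \ref{main}) is proved in Section 4. Section 5 deduces the stability of $\xi$
from the same estimate, and Section 6 gives an example which \cite{LL} does not cover.

\section{Preliminaries}
\subsection{L\'evy process}
Let $(\mathbb H,|\cdot|)$ and $(U,|\cdot|_U)$ be real separable Hilbert spaces, and let $L$ be a
two-sided $U$-valued L\'evy process. Its L\'evy-It\^o decomposition provides a $\mathcal Q$-Wiener
process $W$ with ${\rm Tr}\,\mathcal Q<\infty$ and an independent Poisson random measure $N$ with
intensity $\dd t\,\nu(\dd x)$. We write
\[
\widetilde N(\dd t,\dd x):=N(\dd t,\dd x)-\dd t\,\nu(\dd x),\qquad b:=\nu\{|x|_U\ge1\}<\infty .
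\]
Let $\mathcal F_t$ be generated by the null sets and the increments $L(u)-L(v)$, $v\le u\le t$.
(This is how the notation $\sigma\{L(u):u\le t\}$ of \cite{LL} has to be read for $t<0$, since future
increments must be independent of $\mathcal F_t$.) Adapted processes are functions of the path of $L$,
so we may take $(\Omega,\mathcal F,\mathbf P)$ to be the completed path space. It carries the shifts
$\theta_\tau$ given by $L(t)\circ\theta_\tau=L(t+\tau)-L(\tau)$. They preserve $\mathbf P$ and
translate the increments of $W$ and $N$ by $\tau$.

\subsection{Stochastic differential equations with L\'evy noise}
Throughout, $A$ generates a $\mathcal C^0$-semigroup on $\mathbb H$ with
\[
\|T(t)\|\le K\ee^{-\omega t},\qquad t\ge0,
\]
for some $K,\omega>0$. The coefficients are continuous on $\R\times\mathbb H$, with $f$ taking values
in $\mathbb H$, $g$ in $L(U,\mathbb H)$, and $F,G$ in $\mathcal L^2(\nu;\mathbb H)$.

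We treat the four terms as one. Let $L_2^0$ be the space of Hilbert-Schmidt operators from
$\mathcal Q^{1/2}U$ to $\mathbb H$. In it, an operator $B\in L(U,\mathbb H)$ has the norm
$\|B\mathcal Q^{1/2}\|_{L_2(U,\mathbb H)}\le({\rm Tr}\,\mathcal Q)^{1/2}\|B\|$. Put
\[
\mathbb V:=\mathbb H\times L_2^0\times\mathcal L^2(\{|x|_U<1\},\nu;\mathbb H)
\times\mathcal L^2(\{|x|_U\ge1\},\nu;\mathbb H),
\]
and let $|\cdot|$ on $\mathbb V$ be the maximum of the four norms. The semigroup acts on $\mathbb V$
componentwise; it is strongly continuous there and obeys the same bound. The coefficients form a
continuous map $c=(f,g,F,G):\R\times\mathbb H\to\mathbb V$.

For a random variable $X$ and a process $h$ with values in $\mathbb H$ or $\mathbb V$, we write
$\|X\|_2:=(\mathbb E|X|^2)^{1/2}$ and $\|h\|_\infty:=\sup_{t}\|h(t)\|_2$. For a predictable
$\mathbb V$-valued process $h=(h_1,h_2,h_3,h_4)$ and an interval $I$, we abbreviate
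\[
\int_I h\,\dd Z:=\int_I h_1\dd s+\int_I h_2\dd W+\int_I\int_{|x|_U<1}h_3\widetilde N(\dd s,\dd x)
+\int_I\int_{|x|_U\ge1}h_4N(\dd s,\dd x).
\]
This is well defined whenever the right-hand side of the following inequality is finite:
\begin{equation}\label{ito}
\Big\|\int_I h\,\dd Z\Big\|_2\le(1+\sqrt b)\int_I\|h(s)\|_2\,\dd s
+\Big(3\int_I\|h(s)\|_2^2\,\dd s\Big)^{1/2}.
\end{equation}
To see \eqref{ito}, compensate the large jumps. The drift becomes $h_1+\int h_4\dd\nu$, whose norm is
at most $(1+\sqrt b)|h|$ by the Cauchy-Schwarz inequality. What remains is a sum of three orthogonal
martingale integrals, to which It\^o's isometry applies (see \cite{PZ}).

Let $\mathcal B$ be the Banach space of adapted, mean-square continuous $\mathbb H$-valued processes
$Y$ on $\R$ with $\|Y\|_\infty<\infty$, modifications being identified. An adapted, stochastically
continuous process has a predictable modification \cite[Chapter 3]{PZ}, and we always use one under the
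integral sign. This is also the meaning of $Y(t-)$ in \eqref{SDE}: if the paths of $Y\in\mathcal B$
have left limits, these limits form a predictable modification of $Y$.

\begin{definition}\rm
A process $Y\in\mathcal B$ is a {\em bounded (mild) solution} of \eqref{SDE} if, for all $u\le t$,
\begin{equation}\label{mild}
Y(t)=T(t-u)Y(u)+\int_u^tT(t-s)c(s,Y(s))\,\dd Z(s)\quad\hbox{a.s.}
\end{equation}
\end{definition}

\subsection{Strongly compatible solutions in distribution}
Weak convergence of probability measures on $\mathbb H$ is metrized by the complete metric
\[
\beta(\mu,\mu'):=\sup\Big\{\Big|\int\phi\,\dd\mu-\int\phi\,\dd\mu'\Big|:
{\rm Lip}(\phi)+\sup|\phi|\le1\Big\}.
\]
Directly from the definition,
\begin{equation}\label{beta}
\beta({\rm law}\,X,{\rm law}\,X')\le\mathbb E\big(|X-X'|\wedge2\big).
\end{equation}

Write $c^\tau(t,y):=c(t+\tau,y)$. Let $\mathfrak M_{(f,g,F,G)}$ be the set of sequences
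$\{t_n\}\subset\R$ along which the translates of $f,g,F,G$ converge uniformly on $J\times Q$, for every
compact interval $J$ and every bounded set $Q\subset\mathbb H$. For $\xi\in\mathcal B$, let
$\tilde{\mathfrak M}_\xi$ be the set of sequences for which ${\rm law}\,\xi(t+t_n)$ converges in the
metric $\beta$ uniformly in $t\in J$, for every compact interval $J$. Taking $J=\R$ instead defines
$\mathfrak M^u_{(f,g,F,G)}$ and $\tilde{\mathfrak M}^u_\xi$.

\begin{definition}\rm
A solution $\xi$ is {\em strongly compatible in distribution} if
$\mathfrak M_{(f,g,F,G)}\subseteq\tilde{\mathfrak M}_\xi$.
\end{definition}

\subsection{Shcherbakov's comparability method}
The next classical result turns strong compatibility into recurrence. It is not used in the proof of
Theorem \ref{main}. The classes of functions named in it are defined in \cite[Section 2]{CL}.

\begin{theorem}\label{shch}{\rm(\cite[ChII]{Sch72}, \cite{Sch75}; see also \cite{CL})}
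Let $\varphi$ and $\psi$ be continuous functions from $\R$ to complete metric spaces. Suppose that
$\varphi(\cdot+t_n)$ converges uniformly on compact intervals whenever $\psi(\cdot+t_n)$ does.
\begin{enumerate}
\item Each of the following properties passes from $\psi$ to $\varphi$: being stationary,
$\tau$-periodic, quasi-periodic with given frequencies, almost periodic, almost automorphic, Birkhoff
recurrent, Lagrange stable, Levitan almost periodic, almost recurrent, or Poisson stable.
\item If $\psi$ is Lagrange stable, the same is true of pseudo-periodicity and pseudo-recurrence.
\end{enumerate}
\end{theorem}

\section{Linear equations}
For a process $h$ and $t\in\R$, we introduce a seminorm which discounts the past, and a constant:
\[
\|h\|_{(t)}:=\sup_{s\le t}\ee^{-\omega(t-s)/4}\|h(s)\|_2,\qquad
\kappa:=\frac{2K}{\omega}\sqrt{1+2\omega+2b}.
\]
Note that $\|h(t)\|_2\le\|h\|_{(t)}\le\|h\|_\infty$.

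\begin{lemma}\label{linear}
Let $h$ be a predictable $\mathbb V$-valued process with $\|h\|_\infty<\infty$. Then
\[
\Gamma h(t):=\int_{-\infty}^tT(t-s)h(s)\,\dd Z(s)
\]
is the only mild solution in $\mathcal B$ of $\dd Y=AY\dd t+h\,\dd Z$, and
\begin{equation}\label{green}
\|\Gamma h\|_{(t)}\le\kappa\|h\|_{(t)}\qquad\hbox{for all }t\in\R.
\end{equation}
In particular, $\|\Gamma h\|_\infty\le\kappa\|h\|_\infty$.
\end{lemma}

\begin{proof}
For $s\le u\le t$ we have
$\ee^{-\omega(t-u)/4}\|T(u-s)h(s)\|_2\le K\ee^{-3\omega(u-s)/4}\|h\|_{(t)}$. Hence by \eqref{ito},
\[
\ee^{-\omega(t-u)/4}\|\Gamma h(u)\|_2
\le\frac K\omega\Big(\frac43+\frac43\sqrt b+\sqrt{2\omega}\Big)\|h\|_{(t)}.
\]
By the Cauchy-Schwarz inequality, the square of the bracket is at most
$(\frac{16}9+\frac89+1)(1+2b+2\omega)\le4(1+2b+2\omega)$. This proves \eqref{green}.

As $t'\to t$, the integrand $1_{\{s\le t'\}}T(t'-s)h(s)$ converges in mean square to its value at
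$t'=t$, for each $s\ne t$. For $|t'-t|\le1$, its $\mathcal L^2$-norm is at most a constant times
$\ee^{\omega s}1_{\{s\le t+1\}}$. So \eqref{ito} and dominated convergence give
$\Gamma h\in\mathcal B$. Splitting the integral at $u$ shows that $Y=\Gamma h$ satisfies
$Y(t)=T(t-u)Y(u)+\int_u^tT(t-s)h(s)\,\dd Z(s)$. Conversely, if $Y\in\mathcal B$ satisfies this identity,
letting $u\to-\infty$ gives $Y=\Gamma h$.
\end{proof}

\section{Semilinear equations}
We assume that there are constants $A_0,\mathcal L\ge0$ such that, for all $t\in\R$ and
$y,z\in\mathbb H$,
\begin{enumerate}
\item[(E1)] $|c(t,0)|\le A_0$;
\item[(E2)] $|c(t,y)-c(t,z)|\le\mathcal L|y-z|$.
\end{enumerate}
Since $\mathbb V$ has the maximum norm, these are exactly conditions (E1) and (E2) of \cite{LL}.

\begin{theorem}\label{main}
Suppose that {\rm(E1)} and {\rm(E2)} hold with
\begin{equation}\label{small}
\mathcal L<\frac{\omega}{2K\sqrt{1+2\omega+2b}}.
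\end{equation}
Then \eqref{SDE} has a unique bounded solution $\xi$, and
\[
\|\xi\|_\infty\le r:=\frac{2KA_0\sqrt{1+2\omega+2b}}{\omega-2K\mathcal L\sqrt{1+2\omega+2b}}.
\]
This solution is strongly compatible in distribution, and
$\mathfrak M^u_{(f,g,F,G)}\subseteq\tilde{\mathfrak M}^u_\xi$.
\end{theorem}

\begin{proof}
Put $q:=\kappa\mathcal L$, so that $q<1$ and $r=\kappa A_0/(1-q)$. Let $\mathcal K$ be the set of all
continuous maps $\R\times\mathbb H\to\mathbb V$ satisfying (E1) and (E2) with the given constants.
In Steps 1--3, $c$ is any element of $\mathcal K$.

\smallskip
{\bf Step 1. There is a unique bounded solution $\xi_c$, and $\|\xi_c\|_\infty\le r$.}
By Lemma \ref{linear}, the bounded solutions are the fixed points of the map
$Y\mapsto\Gamma(c(\cdot,Y))$, and this map is a $q$-contraction of $\mathcal B$. Its fixed point
satisfies $\|\xi_c\|_\infty\le\kappa(A_0+\mathcal L\|\xi_c\|_\infty)$, that is,
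$\|\xi_c\|_\infty\le r$.

\smallskip
{\bf Step 2. $\xi_c(t+\tau)$ and $\xi_{c^\tau}(t)$ have the same law.}
The identity
\[
\Big(\int_u^th(s)\,\dd Z(s)\Big)\circ\theta_\tau
=\int_{u+\tau}^{t+\tau}h(s-\tau)\circ\theta_\tau\,\dd Z(s)
\]
is clear for elementary predictable $h$, and extends to square integrable ones by \eqref{ito}. Apply
it to equation \eqref{mild} for $\xi_{c^\tau}$. It shows that
$t\mapsto\xi_{c^\tau}(t-\tau)\circ\theta_\tau$ is a bounded solution for $c$. By uniqueness,
$\xi_c(t+\tau)=\xi_{c^\tau}(t)\circ\theta_\tau$, and $\theta_\tau$ preserves $\mathbf P$.

\smallskip
{\bf Step 3. Dependence on the coefficients.}
We claim that for all $c,c'\in\mathcal K$, $t\in\R$ and integers $m\ge1$,
\begin{equation}\label{key}
\mathbb E\big(|\xi_c(t)-\xi_{c'}(t)|\wedge2\big)\le C\Big(\varepsilon+\frac1m\Big),\qquad
\varepsilon:=\sup_{\substack{t-m\le s\le t\\ |y|\le Km^2}}|c(s,y)-c'(s,y)|,
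\end{equation}
where $C$ depends only on $K,\omega,b,A_0,\mathcal L$. Write $\xi:=\xi_c$,
$\Delta:=\xi_c-\xi_{c'}$ and
\[
h(s):=c(s,\xi(s))-c'(s,\xi_{c'}(s)),\qquad w(s):=(c-c')(s,\xi(s)).
\]
Then $\Delta=\Gamma h$ and $|h|\le\mathcal L|\Delta|+|w|$.

Divide $[t-m,t]$ by the points $s_j:=t-m+j/m^2$, $0\le j\le m^3$. Let $\sigma$ be the first $s_j<t$ at
which $|\xi(s_j)|>m^2$, with $\sigma:=t$ if there is none. By Chebyshev's inequality,
\begin{equation}\label{cheb}
\mathbf P(\sigma<t)\le m^3\cdot\frac{r^2}{m^4}=\frac{r^2}m.
\end{equation}
Since $\{\sigma=s_j\}\in\mathcal F_{s_j}$, the process $\chi(s):=1_{\{s\le\sigma\}}$ is predictable, and
\[
\Gamma((1-\chi)h)(u)=\sum_{j:\,s_j<u}1_{\{\sigma=s_j\}}\int_{s_j}^uT(u-s)h(s)\,\dd Z(s).
\]
This sum vanishes on $\{u\le\sigma\}$, so $\chi\Delta=\chi\Gamma(\chi h)$. Now \eqref{green} gives
\[
\|\chi\Delta\|_{(t)}\le\kappa\|\chi h\|_{(t)}\le q\|\chi\Delta\|_{(t)}+\kappa\|\chi w\|_{(t)}.
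\]
As $\|\chi\Delta\|_{(t)}\le2r$ is finite, we may absorb the first term. With \eqref{cheb}, we obtain
\begin{equation}\label{absorb}
\mathbb E\big(|\Delta(t)|\wedge2\big)\le\|\chi(t)\Delta(t)\|_2+2\mathbf P(\sigma<t)
\le\frac\kappa{1-q}\|\chi w\|_{(t)}+\frac{2r^2}m.
\end{equation}

It remains to bound $\|\chi w\|_{(t)}$. Put $M:=A_0+\mathcal Lr$, which bounds both
$\|c(\cdot,\xi)\|_\infty$ and $\|c'(\cdot,\xi)\|_\infty$. For $s\le t-m$,
\begin{equation}\label{far}
\ee^{-\omega(t-s)/4}\|w(s)\|_2\le2M\ee^{-\omega m/4}\le\frac{8M}{\omega m}.
\end{equation}
For $s_j<s\le s_{j+1}$, put $\eta:=T(s-s_j)\xi(s_j)$. If $\chi(s)=1$, then $|\xi(s_j)|\le m^2$, so
$|\eta|\le Km^2$ and $|(c-c')(s,\eta)|\le\varepsilon$. Since $c-c'$ is $2\mathcal L$-Lipschitz in $y$,
\begin{equation}\label{near}
\|\chi(s)w(s)\|_2\le\varepsilon+2\mathcal L\|\xi(s)-\eta\|_2
\le\varepsilon+2\mathcal LKM\Big(\frac{1+\sqrt b}{m^2}+\frac{\sqrt3}m\Big).
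\end{equation}
The last inequality follows from \eqref{mild} and \eqref{ito} on $(s_j,s]$, an interval of length at
most $m^{-2}$. Inserting \eqref{far} and \eqref{near} in \eqref{absorb} proves \eqref{key}.

\smallskip
{\bf Step 4. The two inclusions.}
Let $\{t_n\}\in\mathfrak M_{(f,g,F,G)}$ and let $J$ be a compact interval, or let
$\{t_n\}\in\mathfrak M^u_{(f,g,F,G)}$ and $J=\R$. The limit $\tilde c$ of $c^{t_n}$ belongs to
$\mathcal K$. Apply \eqref{key} to $c^{t_n}$ and $\tilde c$. For fixed $m$, the corresponding
$\varepsilon$ tends to $0$ as $n\to\infty$, uniformly in $t\in J$. By Step 2 and \eqref{beta},
\[
\limsup_{n\to\infty}\ \sup_{t\in J}\
\beta\big({\rm law}\,\xi_c(t+t_n),\,{\rm law}\,\xi_{\tilde c}(t)\big)\le\frac Cm.
\]
Letting $m\to\infty$ proves both inclusions.
\end{proof}

\begin{remark}\label{compare}\rm
Theorem \ref{main} contains \cite[Theorem 4.6]{LL}. The existence statement there has the same
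hypotheses and the same radius $r$. For the two inclusions, \cite{LL} assumes in addition the versions
(E1$'$), (E2$'$) of (E1), (E2) in which $F$ and $G$ are measured in $\mathcal L^p(\nu;\mathbb H)$ for
some $p>2$, and the condition
\begin{enumerate}
\item[(E3)] the continuity of $f,g,F,G$ in $t$ is uniform over $y$ in bounded sets.
\end{enumerate}
It also requires
\[
\mathcal L<\frac{\omega}{2K\sqrt{2+4\omega+4b}}\wedge\frac{\omega}{2K\sqrt{1+10\omega+2b}}
\qquad\hbox{and}\qquad\mathcal L<\frac{\omega}{2K\sqrt{2+8\omega+4b}}
\]
for the uniform inclusion and for strong compatibility, respectively.
\end{remark}

Under (E1)--(E3), $\psi(t):=(f,g,F,G)(t,\cdot)$ is a continuous function of $t$ for the topology of
uniform convergence on bounded subsets of $\mathbb H$. Joint recurrence of the coefficients, uniformly
on bounded sets, means recurrence of $\psi$. We thus recover \cite[Corollary 4.7]{LL} under weaker
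hypotheses.

\begin{coro}\label{recurrence}
Assume {\rm(E1)--(E3)} and \eqref{small}. If $\psi$ has one of the properties in the first part of
Theorem \ref{shch}, then $\xi$ has that property in distribution. If $\psi$ is Lagrange stable, this
also holds for pseudo-periodicity and pseudo-recurrence.
\end{coro}

\begin{proof}
The function $\varphi(t):={\rm law}\,\xi(t)$ is continuous by \eqref{beta}. By Theorem \ref{main},
Theorem \ref{shch} applies to $\varphi$ and $\psi$.
\end{proof}

\section{Stability of the bounded solution}
Estimate \eqref{green} also gives the stability result \cite[Theorem 5.1]{LL}, again without a further
restriction on $\mathcal L$.

\begin{theorem}\label{stable}
Under the assumptions of Theorem \ref{main}, every mean-square continuous mild solution $Y$ of
\eqref{SDE} on $[t_0,\infty)$ satisfies
\[
\|Y(t)-\xi(t)\|_2\le\frac K{1-\kappa\mathcal L}\,\ee^{-\omega(t-t_0)/4}\|Y(t_0)-\xi(t_0)\|_2,
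\qquad t\ge t_0.
\]
\end{theorem}

\begin{proof}
Fix $t\ge t_0$. Put $\Delta:=Y-\xi$ on $[t_0,t]$ and $h:=c(\cdot,Y)-c(\cdot,\xi)$ on $(t_0,t]$, and
extend both by zero. For $t_0\le u\le t$ we have $\Delta(u)=T(u-t_0)\Delta(t_0)+\Gamma h(u)$. By
\eqref{green} and (E2),
\[
\|\Delta\|_{(t)}\le K\ee^{-\omega(t-t_0)/4}\|\Delta(t_0)\|_2+\kappa\mathcal L\|\Delta\|_{(t)}.
\]
The claim follows, since $\|\Delta(t)\|_2\le\|\Delta\|_{(t)}<\infty$.
\end{proof}

\section{Applications}
The jumps in the following example have a second moment but no higher one.

\begin{example}\rm
Let $\mathbb H=U=\R$, let $W$ be a standard Brownian motion, and let
$\nu(\dd x)=x^{-3}(\log x)^{-2}\dd x$ on $[\ee,\infty)$. Then $\int x^2\nu(\dd x)=1$ and
$b\le\ee^{-2}$, while $\int x^p\nu(\dd x)=\infty$ for every $p>2$. The function
$a(t):=(2+\cos t+\cos\sqrt2t)^{-1}$ is Levitan almost periodic (see \cite[Section 2]{CL}). Consider
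\[
\dd y=(-4y+\cos a(t))\dd t+\frac y2\,\dd W
+\int_{x\ge\ee}x\Big(1+\frac12\sin\big(y(t-)+a(t)\big)\Big)N(\dd t,\dd x).
\]
Here $K=1$ and $\omega=4$, and (E1), (E2) hold with $A_0=\frac32$ and $\mathcal L=\frac12$.
Condition \eqref{small} reads $\frac12<2/\sqrt{9+2b}$, which is true. The coefficients are Lipschitz
functions of $a(t)$, uniformly in $y$, so they satisfy (E3) and are jointly Levitan almost periodic.
By Corollary \ref{recurrence} and Theorem \ref{stable}, the bounded solution is Levitan almost periodic
in distribution and exponentially stable in mean square. Since $G(t,0,x)\ge x/2$, condition (E1$'$) of
\cite{LL} fails for every $p>2$.
\end{example}

\end{document}
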